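# Unlimited Sampling of Bandpass Signals Revisited: Demodulation via a Folded Newton Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shtendel, Florescu and Bhandari showed that a bandpass signal can be recovered from modulo samples taken below its Nyquist rate. Their proof combines the unlimited sampling algorithm with the classical bandpass sampling theorem. We give a short constructive proof that uses neither. We expand the aliased signal in a Newton series and fold its coefficients. Only finitely many coefficients change, so the error is a polynomial, which affects the spectrum at zero frequency alone. The argument requires no amplitude bound, no decay and no unfolded samples. It also replaces the constant $1/(2e)$ in the sampling condition by $\pi/3$, which is best possible for bounded signals, and it determines the exact ambiguity when a band edge aliases to zero frequency.

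**Index Terms.** Analog-to-digital conversion, bandpass sampling, modulo, Newton interpolation, unlimited sampling.

## I. Introduction

An analog-to-digital converter records amplitudes in a fixed range and clips whatever exceeds it. The **Unlimited Sensing Framework** of Bhandari, Krahmer and Raskar [2], [3] avoids this loss in two stages.

- **Encoding.** The input is reduced modulo $2\lambda$ before it is sampled.
- **Decoding.** The missing multiples of $2\lambda$ are inferred from the redundancy of the samples.

**Related Work on Unlimited Sampling.** A signal of bandwidth $\Omega$ can be decoded when the sampling period satisfies $T\Omega\le 1/(2e)$ [3]. Yan *et al.* [5] shortened the underlying estimate and relaxed the condition to $T\Omega<1$. For finite-energy signals, any rate above Nyquist gives uniqueness [7], and linear prediction gives recovery under a tail bound [8]. Shtendel, Florescu and Bhandari [1] treated undersampled bandpass signals. Their main result, the *Unlimited Bandpass Sampling Theorem*, is the subject of this paper.

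**Motivation for a Simpler Proof.** The known arguments first unfold the samples and then interpolate them by the bandpass sampling theorem [4].

*Existing Strategies for Unfolding.* They are of two kinds.

- The route taken in [1], [3], [5] bounds finite differences by Bernstein's inequality and chooses a difference order from an amplitude bound. It then undoes the differences one at a time, estimating an unknown integer constant at each stage.
- The other route starts from samples that were never folded. It includes the short uniqueness proof in [7], the predictor in [8], and the multiband recursion of Shtendel and Bhandari [6]. It allows rates or band positions not treated here. However, such samples need not be available when the input does not decay, as with periodic signals.

*Origins of Our Argument.* A Newton series whose coefficients are integers tending to zero must terminate. This is the mechanism of Pólya's theorem on integer-valued entire functions [9], [10], and we borrow it. Deriving Newton series by expanding the exponential kernel is classical [11, Ch. 9], and the threshold $\pi/3$ is familiar from the prediction of bandlimited signals [12]. Integer-valued entire functions were linked to analog-to-digital conversion in [13]. Folding finite differences is the idea of [2], [3], and our baseband signal is the one used in [1].

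This background suggests two questions.

- **Q1)** Can a single formula both unfold and interpolate?
- **Q2)** Do the unknown integer constants have to be found at all?

**Contributions.**

1. We prove the theorem of [1] through one reconstruction formula. The unknown constants become the coefficients of a polynomial that the bandpass structure allows us to ignore. We have not seen this use of the Newton series before.
2. The same proof gives a wider range of sampling periods and the exact set of signals consistent with the data.

## II. Signal Model and Folding Architecture

### A. Ideal Modulo Folding

**Acquisition.** Fix $0<\Omega_L<\Omega_U$ and let $I=[\Omega_L,\Omega_U]$. A *bandpass signal* is a real function $g$ whose Fourier transform $\widehat g$ is a distribution supported in $I\cup(-I)$. This covers finite-energy signals and signals that do not decay.

Let $\mathscr M_\lambda(x)$ be the element of $[-\lambda,\lambda)$ congruent to $x$ modulo $2\lambda$. The samples and the modulo samples are

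$$
\gamma[k]=g(kT),\qquad y[k]=\mathscr M_\lambda(\gamma[k]).
$$

**Known Guarantee.** Theorem 1 of [1] states that $g$ can be recovered from $y$, up to an integer multiple of $2\lambda$, if for some integer $P\ge1$ and $\theta=1/(2e)$,

$$
\begin{cases}
\dfrac{\pi(P-1)}{\Omega_L}\le T\le\dfrac{\pi(P-1)+\theta}{\Omega_U}, & P\text{ odd},\\[3mm]
\dfrac{\pi P-\theta}{\Omega_L}\le T\le\dfrac{\pi P}{\Omega_U}, & P\text{ even}.
\end{cases}\tag{1}
$$

To handle both parities at once, define

$$
Z=\Big(\frac{\pi(P-1)}{T},\frac{\pi P}{T}\Big),\qquad \Omega_0=\frac{2\pi}{T}\Big\lfloor\frac P2\Big\rfloor .
$$

Thus $Z$ is the $P$-th open Nyquist zone, and $\Omega_0$ is the endpoint of $Z$ that aliases to zero frequency. For $0<\theta<\pi$, condition (1) says exactly that

$$
I\subset Z\cup\{\Omega_0\}\quad\text{and}\quad |\omega-\Omega_0|\,T\le\theta\ \text{ for all }\omega\in I. \tag{2}
$$

The condition allows $\Omega_0$ to be an edge of $I$. In that case the samples of $\sin(\Omega_0t)$ all vanish, so no method can recover this component, even without folding. The statement in [1] must therefore be read either with spectral lines at $\pm\Omega_0$ excluded, or as a statement about the samples $\gamma$. We prove both readings.

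### B. Facts from Fourier Analysis

We use two textbook facts [14, Secs. 2.3 and 7.1].

- **(F1)** If $\widehat f$ has compact support $K$, then $f(t)=\frac1{2\pi}\langle\widehat f,e^{\jmath\omega t}\rangle$, and $f$ is smooth with at most polynomial growth. Moreover, $\langle\widehat f,\varphi_n\rangle\to\langle\widehat f,\varphi\rangle$ whenever holomorphic functions $\varphi_n$ converge to $\varphi$ locally uniformly on a complex neighborhood of $K$.
- **(F2)** $\widehat f$ is supported in $\{\omega_0\}$ if and only if $f(t)=p(t)e^{\jmath\omega_0t}$ for a polynomial $p$.

The convergence in (F1) is the continuity of a distribution, since all derivatives of $\varphi_n$ converge by Cauchy's formula. When $\widehat f$ is a finite measure, it is just passage to a uniform limit under an integral.

## III. Towards Demodulation via a Folded Newton Series

We begin with the classical Newton expansion and include its proof.

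**Lemma 1.** *Let $\widehat b$ have compact support in $\big(-\frac{\pi}{3T},\frac{\pi}{3T}\big)$, and put $c_n=\sum_{k=0}^n(-1)^{n-k}\binom nk b(kT)$. Then*

$$
c_n\to0\qquad\text{and}\qquad b(t)=\sum_{n\ge0}c_n\binom{t/T}{n}\quad\text{for all }t\in\mathbb R .
$$

*Proof.* Let $z=e^{\jmath\omega T}-1$, so that $c_n=\frac1{2\pi}\langle\widehat b,z^n\rangle$. For real $\omega$ we have $|z|=2|\sin(\omega T/2)|$. Hence the open set

$$
U=\{\omega\in\mathbb C:\ |\operatorname{Re}\omega|\,T<\pi,\ |z|<1\}
$$

contains the support of $\widehat b$. On $U$, the principal logarithm of $1+z$ is $\jmath\omega T$. By the binomial series,

$$
z^n\to0\qquad\text{and}\qquad e^{\jmath\omega t}=\sum_{n\ge0}\binom{t/T}{n}z^n,
$$

both locally uniformly on $U$. Apply $\frac1{2\pi}\widehat b$ and use (F1). ∎

### A. Recovery with the Ideal Modulo Architecture

**Theorem 1** (Unlimited Bandpass Sampling). *Let $g$ be a bandpass signal, and let (1) hold for some $\theta\in(0,\pi/3)$, for instance $\theta=1/(2e)$. Then the series*

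$$
F(t)=\sum_{n\ge0}\mathscr M_\lambda\big((\Delta^ny)[0]\big)\binom{t/T}{n} \tag{3}
$$

*converges to a smooth function of at most polynomial growth, and*

$$
\widehat g(\omega)=\widehat F(\omega-\Omega_0)\qquad\text{on }Z. \tag{4}
$$

*This has two consequences.*

*(a) The signal $g$ is recovered exactly if $\Omega_0\notin I$. More generally, it is recovered exactly within the class of signals whose spectrum, near $\pm\Omega_0$, is a measure with no mass at these points. This class contains all finite-energy bandpass signals.*

*(b) If $\Omega_0\in I$ and $g$ is bounded, the bounded bandpass signals with modulo samples $y$ are exactly*

$$
g(t)+2\lambda m\cos(\Omega_0t)+B\sin(\Omega_0t),\qquad m\in\mathbb Z,\ B\in\mathbb R. \tag{5}
$$

*In particular, $\gamma$ is determined up to one additive constant in $2\lambda\mathbb Z$.*

*Proof.* **Shift.** Write $g=g_++g_-$, with spectra in $I$ and $-I$ respectively, and set

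$$
b(t)=e^{-\jmath\Omega_0t}g_+(t)+e^{\jmath\Omega_0t}g_-(t).
$$

Since $\Omega_0T\in2\pi\mathbb Z$, we have $b(kT)=\gamma[k]$. The two terms of $b$ have spectra in $I-\Omega_0$ and $\Omega_0-I$. By (2), both sets lie in $[-\theta/T,\theta/T]$, and they lie on opposite sides of the origin, so the second misses $Z-\Omega_0$. Therefore

$$
\widehat b(\omega-\Omega_0)=\widehat g_+(\omega)=\widehat g(\omega)\qquad\text{on }Z. \tag{6}
$$

**Fold.** Lemma 1 applies to $b$, with $c_n=(\Delta^n\gamma)[0]$. As $\Delta^n$ has integer coefficients, the $n$-th coefficient in (3) equals $\mathscr M_\lambda(c_n)$. As $c_n\to0$, this equals $c_n$ for all but finitely many $n$. Hence (3) converges and

$$
F=b+\text{a polynomial}.
$$

**Filter.** By (F2), $\widehat F=\widehat b$ away from the origin. Since $\Omega_0\notin Z$, equation (6) gives (4).

For the consequences, note that $\widehat g$ is now known on $Z$, and by conjugate symmetry on $-Z$. It vanishes outside $I\cup(-I)$. By (2), it is therefore known on all of $\mathbb R$ if $\Omega_0\notin I$, and on $\mathbb R\setminus\{\pm\Omega_0\}$ in any case. A measure with no mass at $\pm\Omega_0$ is determined by its restriction to that set, which proves (a).

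In (b), the difference of two such signals has spectrum in $\{\pm\Omega_0\}$. By (F2), it equals $p(t)\cos(\Omega_0t)+q(t)\sin(\Omega_0t)$ for polynomials $p,q$. Boundedness along the zeros of the sine and of the cosine forces $p$ and $q$ to be real constants. The sample at $t=0$ gives $p\in2\lambda\mathbb Z$. Conversely, (5) has samples $\gamma[k]+2\lambda m$, which fold to $y[k]$. ∎

Remarks on Theorem 1:

- The proof uses only the samples with $k\ge0$. It does not need to know how many coefficients were changed by folding, which is why no amplitude bound appears.
- The value $\theta=\pi/3$ cannot be admitted. Put $\sigma=(-1)^{P-1}$. The signal $4\lambda\cos\big((\Omega_0+\frac{\sigma\pi}{3T})t\big)$ has samples $4\lambda\cos(\pi k/3)\in2\lambda\mathbb Z$. These fold to zero although they are not constant.

The proof amounts to the following procedure.

> **Algorithm 1: Bandpass Recovery via a Folded Newton Series**
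>
> **Input:** $\{y[k]\}_{k\ge0}$, $\lambda$, $T$, $P$ and $I$, with $\Omega_0\notin I$.
>
> 1. Form $F$ by (3).
> 2. Choose $\psi$ with $\widehat\psi\in C_c^\infty(Z-\Omega_0)$ and $\widehat\psi=1$ near $I-\Omega_0$.
> 3. Return $g(t)=2\operatorname{Re}\big[e^{\jmath\Omega_0t}(F*\psi)(t)\big]$.

**Reconstruction at the Band Edge.** When $\Omega_0\in I$ and $g$ is bounded, a member of the family (5) can also be written explicitly. Let $\rho$ be smooth, with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$. Define $u_\varepsilon$ by $\widehat u_\varepsilon(\omega)=\rho(\sigma\omega/\varepsilon)\widehat F(\omega)$, and set

$$
\widetilde g(t)=y[0]\cos(\Omega_0t)+2\operatorname{Re}\Big[e^{\jmath\Omega_0t}\lim_{\varepsilon\downarrow0}\big(u_\varepsilon(t)-u_\varepsilon(0)\big)\Big].
$$

To verify this formula, let $u=e^{-\jmath\Omega_0t}g_+$. It is bounded, because $g_+$ is the convolution of $g$ with a Schwartz function. On $\{\sigma\omega>0\}$ we have $\widehat F=\widehat b=\widehat u$, and $\widehat u$ is supported in $\{\sigma\omega\ge0\}$. Hence

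$$
u-u_\varepsilon=u*\varepsilon\phi(\varepsilon\,\cdot),\qquad\text{where }\widehat\phi(\omega)=1-\rho(|\omega|).
$$

The derivative of this convolution is at most $\varepsilon\|u\|_\infty\|\phi'\|_1$ in modulus, so the limit equals $u(t)-u(0)$. Since $2\operatorname{Re}u(0)=\gamma[0]$, the function $\widetilde g$ is (5) with $2\lambda m=y[0]-\gamma[0]$ and $B=2\operatorname{Im}u(0)$.

### B. Recovery with the Generalized Modulo Architecture

For a converter with hysteresis $h\in[0,2\lambda)$ and no transient, the output satisfies $y[k]-\gamma[k]\in2\lambda_h\mathbb Z$, where $\lambda_h=\lambda-h/2$ [1, Sec. III-B]. Theorem 2 of [1] follows from the same argument.

**Corollary 1.** *Let $g$ be a finite-energy bandpass signal, and let (1) hold for some $\theta\in(0,\pi/3)$. If $y[k]-\gamma[k]\in2\lambda_h\mathbb Z$ for all $k\ge0$, then $g$ can be recovered from $\Delta^Ny$ for any $N\ge0$.*

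*Proof.* The derivation of (4) used only the congruence between $y$ and $\gamma$, so it holds with $\lambda_h$ in place of $\lambda$. Deleting the terms with $n<N$ from (3) changes $F$ by another polynomial, and the remaining terms depend only on $\Delta^Ny$. Conclude as in Theorem 1(a). ∎

## IV. Worked Example

Take $T=\lambda=1$, $P=3$ and $I=[2\pi+\frac14,\,2\pi+1]$, so that $\Omega_0=2\pi$. Condition (1) holds with $\theta=1$. Let

$$
g(t)=16\cos\big((2\pi+\nu)t\big),\qquad \nu=\arccos\tfrac78\approx0.505 .
$$

Then $b(t)=16\cos(\nu t)$ and $c_n=16\operatorname{Re}(e^{\jmath\nu}-1)^n$. The first values are as follows.

| $n$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $\gamma[n]$ | $16$ | $14$ | $17/2$ | $7/8$ | $-223/32$ |
| $y[n]$ | $0$ | $0$ | $1/2$ | $7/8$ | $-31/32$ |
| $c_n$ | $16$ | $-2$ | $-7/2$ | $11/8$ | $17/32$ |
| $\mathscr M_1((\Delta^ny)[0])$ | $0$ | $0$ | $1/2$ | $-5/8$ | $17/32$ |

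Since $|e^{\jmath\nu}-1|=\frac12$, we have $|c_n|\le\frac12$ for $n\ge5$, so no later coefficient is changed. Thus

$$
F(t)=16\cos(\nu t)-16+2t+4\binom t2-2\binom t3 .
$$

The filter $\psi$ removes the cubic polynomial and the negative frequency, leaving $8e^{\jmath\nu t}$. Algorithm 1 then returns $g$.

## V. Conclusions and Future Work

Folding changes only finitely many Newton coefficients of the baseband signal. The resulting polynomial error is supported at zero frequency, which corresponds to an endpoint of the Nyquist zone that carries the signal. These two observations prove the Unlimited Bandpass Sampling Theorem, with the constant $\pi/3$ in place of $1/(2e)$.

*Future Work.* Like the theorem of [1], our result concerns exact samples. Two directions remain.

- The operator $\Delta^n$ can amplify noise by a factor of $2^n$, so (3) would need regularization in practice. Stability of unlimited sampling is studied in [15].
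- The non-ideal architecture in Theorem 3 of [1] has residuals that lie on no lattice, and our argument does not apply to it.

## Appendix

| Symbol | Definition |
|---|---|
| $g$, $b$ | Bandpass signal and its baseband version |
| $\gamma$, $y$ | Samples and modulo samples, with period $T$ |
| $I$, $Z$ | Positive passband and its open Nyquist zone |
| $\Omega_0$ | Endpoint of $Z$ that is a multiple of $2\pi/T$ |
| $F$ | Folded Newton series (3) |

**Notation.** We write $\jmath=\sqrt{-1}$ and $\widehat f(\omega)=\int f(t)e^{-\jmath\omega t}\,dt$, extended to tempered distributions. The pairing $\langle\cdot,\cdot\rangle$ is bilinear and acts in the variable $\omega$. Equalities of spectra on an open set are equalities of distributions. Differences are $(\Delta x)[k]=x[k+1]-x[k]$, and $\binom sn=s(s-1)\cdots(s-n+1)/n!$ with $\binom s0=1$.
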